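# Prasad's involution on finite reductive groups: a counterexample and a short proof of the corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arote and Mishra assert that, if $2H^1(F,Z(G))=0$, Prasad's involution takes an irreducible character of $G^F$ to its dual exactly when the associated unipotent character has Frobenius eigenvalues $\pm1$. We show that this is false for $\mathrm{Spin}_7(q)$, for every odd $q$. We then give a short proof that the criterion holds up to diagonal automorphisms, with no hypothesis on the centre. The original statement follows if the centre is connected, if $q$ is even, or if $G$ has no factor of type $B_n$ ($n\ge3$), $D_n$ ($n\ge4$) or $E_7$.

## 1. Introduction

Let $G$ be a connected reductive group defined over $\mathbb F_q$, with Frobenius $F$. We also write $F$ for the Frobenius of the dual group $G^*$. *Rational* means stable under, or commuting with, $F$.

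To a rational pinning, Prasad [Pr] attaches an involution $\iota=\iota_G$. It acts on the maximal torus by $t\mapsto w_0(t)^{-1}$ and sends each simple root vector $X_\alpha$ to $-X_{-w_0\alpha}$. For a virtual character $\chi$ of $G^F$, put
$$D\chi=\overline{\chi\circ\iota}.$$
The group of diagonal automorphisms $\Omega=G_{\rm ad}^F/\operatorname{im}(G^F)\cong H^1(F,Z(G))$ also acts on characters.

Let $\rho$ lie in the Lusztig series $\mathcal E(G,s)$, and put $H=C_{G^*}(s)^\circ$. Jordan decomposition attaches to $\rho$ a unipotent character $u_\rho$ of $H^F$, up to $C_{G^*}(s)^F$-conjugacy. Consider the following conditions.

- **(a)** $\rho\circ\iota=\rho^\vee$, that is, $D\rho=\rho$.
- **(a′)** $D\rho$ lies in the $\Omega$-orbit of $\rho$.
- **(b)** $u_\rho\circ\iota_{G^*}=u_\rho^\vee$.
- **(c)** The Frobenius eigenvalues of $u_\rho$ are $\pm1$.

In (b), $\iota_{G^*}$ is made to act on $H$ by composing it with an inner automorphism so that it inverts a rational maximal torus of $H$ (Lemma 1). In (c), there is one eigenvalue for each $F$-orbit of simple factors of $H$. Their product cannot be used instead, as the character $G_2[\theta]\boxtimes G_2[\theta^2]$ of $G_2(q)^2$ shows.

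The main theorem of [AM], Theorem 1.3, asserts that (a), (b) and (c) are equivalent for a suitable Jordan decomposition whenever $2H^1(F,Z(G))=0$. **That statement is false, so it cannot be proved at its stated strength.**

**Theorem A.** *Let $q$ be odd, let $N=7$ or $N\ge9$, and let $G$ be the spin group of $x_1^2+\dots+x_N^2$ over $\mathbb F_q$. No rational automorphism $\alpha$ of $G$ satisfies $\rho\circ\alpha=\rho^\vee$ for all $\rho\in\operatorname{Irr}(G^F)$.*

If $N\not\equiv2\pmod4$, the centre of this group has exponent $2$, so the hypothesis of [AM] holds. Every $H$ is classical, so (c) holds for every $\rho$ and every Jordan decomposition. Thus Theorems 1.3 and 1.4 of [AM] both fail. The corrected statement is as follows.

**Theorem B.** *For every connected reductive $G$, a Jordan decomposition can be chosen so that (a′), (b) and (c) are equivalent for all $\rho$. The Jordan decomposition used in [AM] is such a choice.*

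**Theorem C.** *Conditions (a) and (a′) are equivalent, so that the conclusion of [AM] holds as stated, in each of these cases:*

1. *$H^1(F,Z(G))=0$, for example if $Z(G)$ is connected;*
2. *$C_{G^*}(s)^F=H^F$;*
3. *$2H^1(F,Z(G))=0$ and $q$ is even;*
4. *$2H^1(F,Z(G))=0$ and $G$ has no factor of type $B_n$ ($n\ge3$), $D_n$ ($n\ge4$) or $E_7$.*

In the remaining cases I do not determine which members of a $D$-stable orbit are fixed by $D$.

### Previous work and what is new

Condition (a) holds for all characters of general linear, unitary, symplectic and special orthogonal groups ([MVW]; see also [RV]). It also holds for generic characters, with the matching pinning [Ya]. Srinivasan and Vinroot [SV] described complex conjugation for groups with connected centre, using the uniqueness theorem of Digne and Michel [DM90, Theorem 7.1]. The recent paper [AM2] refines Jordan decomposition for disconnected centre; we do not use it. I know of no treatment of the general criterion other than [AM], and of no earlier correction.

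The argument in [AM] checks the seven Digne–Michel axioms twice, once for automorphisms and once for duals. It then carries both compatibilities through a regular embedding. Finally, its Lemma 4.4 passes from (a′) to (a), and this step is wrong. An orbit is identified with a group using the base point $\rho$ on the source of $D$ and the base point $D\rho$ on the target. The induced map is then the identity whether or not $D\rho=\rho$.

Our proof of Theorem B uses neither the uniqueness theorem nor any compatibility of Jordan decomposition with automorphisms or duals. For connected centre, $D$ fixes every Deligne–Lusztig character, which settles all classical $H$ at once. For the other $H$, we compute the trace of $D$ in a second basis that it permutes. The additional general tool is the Mackey formula, needed only in types $E_7$ and $E_8$. The Levi subgroups giving the second basis are suggested by those in [DM90, Theorem 7.1(5)].

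## 2. Proof of Theorem A

Let $e_1,\dots,e_N$ be the standard generators of the Clifford algebra, and put $s=e_1\cdots e_6\in G^F$. Then $s^2=-1$.

Since $G$ is simply connected, $M=C_G(s)$ is connected reductive. Its image in $\mathrm{SO}_N$ is $\mathrm{SO}_6\times\mathrm{SO}_{N-6}$. As $N-6\ne2$, the centre of this image consists of diagonal matrices with entries $\pm1$. Hence every element of $Z(M)$ has the form $\pm e_{i_1}\cdots e_{i_k}$, and *$F$ acts trivially on $Z(M)$*.

Let $u\in M^F$ be regular unipotent and put $g=su$. Then $C_G(g)=C_M(u)$ is the direct product of $Z(M)$ and a unipotent group.

Suppose $\alpha$ exists. Characters separate conjugacy classes, so $\alpha(y)$ is $G^F$-conjugate to $y^{-1}$ for every $y\in G^F$. After composing $\alpha$ with conjugation by an element of $G^F$, we may assume $\alpha(g)=g^{-1}$.

By Lang's theorem, choose $x\in G$ with $F(x)=xg$. Then $y=xgx^{-1}$ lies in $G^F$. Choose $h\in G^F$ with $h\alpha(y)h^{-1}=y^{-1}$. This equation says that $c=x^{-1}h\alpha(x)$ centralizes $g$. Moreover,
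$$F(c)=g^{-1}x^{-1}h\,\alpha(x)g^{-1}=cg^{-2}.$$
The semisimple part $z\in Z(M)$ of $c$ therefore satisfies $F(z)=zs^{-2}=-z$. This is a contradiction. ∎

The passage from $g$ to $y$ is the usual Shintani twist. Non-real elements of spin groups were found earlier by Tiep and Zalesski [TZ, §6], whose work gives an independent check. In $\mathrm{Spin}_7$, the involution $\iota$ is conjugation by an element of $G^F$, so [AM] would make every element of $\Omega_7(q)$ real. For $q\equiv3\pmod4$ this contradicts the classification in [TZ].

## 3. Results used

We use basic Deligne–Lusztig theory as in [DM20, GM]. The *multiplicities* of a character are its scalar products with the Deligne–Lusztig characters. *Exceptional* means of type $G_2,F_4,E_6,E_7$ or $E_8$. We write $\operatorname{Uch}(K)$ for the set of unipotent characters of $K^F$. It depends only on the adjoint group of $K$.

**(J) Jordan decomposition** [Lu84, Theorem 4.23; Lu88]. If $Z(G)$ is connected, then $C_{G^*}(s)=H$, and there is a bijection $\rho\mapsto u_\rho$ from $\mathcal E(G,s)$ to $\operatorname{Uch}(H)$ such that
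$$\langle\rho,R_{T^*}^G(s)\rangle=\epsilon_G\epsilon_H\langle u_\rho,R_{T^*}^H(1)\rangle$$
for all rational maximal tori $T^*\subset H$. Here $\epsilon_G,\epsilon_H$ are the usual signs. For general $G$, one takes a regular embedding $G\subset\tilde G$ and a character $\tilde\rho$ above $\rho$, and sets $u_\rho=u_{\tilde\rho}$. The size of the orbit $\Omega\rho$ divides $[C_{G^*}(s)^F:H^F]$.

The next two statements belong to the classification of unipotent characters. See [Lu84, Chapters 4 and 11], [DM90, §6] and [GM, §§4.4–4.5].

**(U1)** If $K$ has no exceptional factor, each unipotent character has eigenvalues $\pm1$ and is determined by its multiplicities.

This passes from simple groups to products. Equal multiplicities on a product are positively proportional on each factor. In these types the nonzero Fourier coefficients in a family have a single absolute value, so the constants of proportionality are $1$.

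**(U2)** Let $K$ be simple and exceptional, and let $\lambda\in\operatorname{Uch}(K)$ have eigenvalue $\omega_\lambda$.

- Every rational automorphism of $K$ fixes $\lambda$.
- We have $\omega_{\bar\lambda}=\overline{\omega_\lambda}$, and $\lambda$ is real if it lies in the principal series.
- If $\lambda'\ne\lambda$ has the same multiplicities as $\lambda$, then either both have non-real eigenvalue, or $K$ has type $E_7$ or $E_8$ and both lie in the principal series.

**(M) The Mackey formula.** For rational Levi subgroups $L,M$ of $G$,
$$\langle R_L^G\phi,R_M^G\psi\rangle=\sum_x\big\langle{}^*R^L_{L\cap{}^xM}\phi,\ {}^*R^{{}^xM}_{L\cap{}^xM}\,{}^x\psi\big\rangle .$$
The sum runs over the $x\in L^F\backslash G^F/M^F$ for which $L\cap{}^xM$ contains a maximal torus of $G$. Consequently $R_L^G$ is independent of the parabolic subgroup used to define it.

We apply (M) only when the centre is connected. There it is proved in [BM, Ta], except for $E_8(2)$. Cotner's preprint [Co, Theorem 1.1] proves it in general. For $E_8(2)$, where $D$ is complex conjugation, Proposition 3 below also follows from [SV].

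## 4. Proof of Theorem B

Call an automorphism of $G$ a *Chevalley automorphism* if its composite with some inner automorphism inverts a maximal torus. Such automorphisms form one coset of the inner automorphisms, and this coset contains $\iota$. Two rational ones differ by an element of $G_{\rm ad}^F$. Hence any rational Chevalley automorphism may be used to compute $D$ if $Z(G)$ is connected, or if the character is unipotent.

**Lemma 1.** *Every rational maximal torus $T$ is inverted by a rational Chevalley automorphism. If $Z(G)$ is connected, $D$ fixes every $R_T^G(\theta)$, so $\rho$ and $D\rho$ have the same multiplicities.*

*Proof.* The elements $g\in G_{\rm ad}$ for which $\operatorname{ad}(g)\circ\iota$ inverts $T$ form an $F$-stable coset of the image of $T$. By Lang's theorem this coset has a rational point. Computing with the resulting automorphism gives
$$DR_T^G(\theta)=\overline{R_T^G(\theta^{-1})}=R_T^G(\theta).\qquad∎$$

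**Lemma 2.** *A unipotent character $\lambda$ of a connected reductive group is fixed by $D$ if and only if its eigenvalues are $\pm1$.*

*Proof.* We may assume that the group is simple and adjoint. If it is not exceptional, both conditions hold by Lemma 1 and (U1). If it is exceptional, (U2) gives $D\lambda=\bar\lambda$, and $\bar\lambda=\lambda$ forces $\omega_\lambda=\pm1$. Conversely, suppose $\omega_\lambda=\pm1$. Since $\lambda$ and $\bar\lambda$ have the same multiplicities, they are equal or lie in the principal series. In the latter case $\lambda$ is real as well. ∎

Applied to $H$, Lemma 2 proves that (b) and (c) are equivalent. For $z\in Z(G^*)^F$, write $\hat z$ for the corresponding linear character of $G^F$.

**Proposition 3.** *Suppose $Z(G)$ is connected and the root system of $G$ is irreducible. For any bijection as in (J), the following are equivalent:*

1. *$u_\rho$ has eigenvalues $\pm1$;*
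2. *$D\rho=\rho$;*
3. *$D\rho=\hat z\rho$ for some $z\in Z(G^*)^F$.*

*Proof.* By Lemma 1, $D$ permutes $\mathcal E(G,s)$, and $u_{D\rho}$ has the same multiplicities as $u_\rho$. If $H$ has no exceptional factor, all three conditions therefore hold by (U1).

Suppose $H$ has an exceptional factor $E$. Either $H=G^*$, or $E$ and $G^*$ have types $E_m$ and $E_n$ with $6\le m<n\le8$. Write $H=EA$ with $A=C_H(E)^\circ$. Then $A$ has semisimple rank at most $2$ and only factors of type $\mathsf A$. It is a torus unless $G$ has type $E_8$.

Let $S$ run over the rational maximal tori of $A$ up to $A^F$-conjugacy. As always in type $\mathsf A$, the $R_S^A(1)$ form an orthogonal basis of $\mathbb R\operatorname{Uch}(A)$.

**Step 1: a second basis.** Every root of $G^*$ in the span of the roots of $E$ is a root of $E$. So $ES$ is a rational Levi subgroup of $G^*$, with $s$ in its centre. Let $L_S\subset G$ be a dual Levi subgroup, with linear character $\hat s$. The adjoint groups of $L_S$ and $E$ are rationally isomorphic, and by (U2) this identifies their unipotent characters unambiguously. Put
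$$\chi_{S,\lambda}=R_{L_S}^G(\hat s\lambda)\in\mathbb Z\mathcal E(G,s),\qquad\lambda\in\operatorname{Uch}(E).$$
We claim that
$$\langle\chi_{S,\lambda},\chi_{S',\mu}\rangle=\delta_{\lambda\mu}\,\langle R_S^A(1),R_{S'}^A(1)\rangle.\tag{$*$}$$

Apply (M) to $L=L_S$ and $M=L_{S'}$. In the term indexed by $x$, the two restrictions are combinations of unipotent characters, twisted by $\hat s$ and ${}^x\hat s$ respectively. They lie in different Lusztig series unless these linear characters agree on $(L\cap{}^xM)^F$.

Suppose they agree, and let $\theta$ be their restriction to a rational maximal torus $T\subset L\cap{}^xM$. The root subsystem attached to $(T,\theta)$ is dual to the root system of $H$. Its unique exceptional component is the root system of both $L$ and ${}^xM$. Hence $L={}^xM$, and the term equals $\delta_{\lambda\mu}$.

The left side of $(*)$ is therefore $\delta_{\lambda\mu}$ times a number independent of $\lambda$ and $\mu$. To find this number, take $\lambda=\mu=1$. The trivial character of $L^F$ is the average of the $R_T^L(1)$ over the Weyl group. So, by transitivity, (J) sends $\chi_{S,1}$ to $\epsilon_G\epsilon_H\,(1\boxtimes R_S^A(1))$. This proves $(*)$.

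The $\chi_{S,\lambda}$ are thus nonzero and orthogonal. There are $|\operatorname{Uch}(H)|$ of them, so they form a basis of $\mathbb R\mathcal E(G,s)$.

**Step 2: conditions 1 and 2 hold for equally many characters.** Compute $D$ with a rational Chevalley automorphism that inverts a rational maximal torus of $L_S$. It preserves $L_S$, inverts $\hat s$ and fixes $\lambda$. Hence
$$D\chi_{S,\lambda}=\chi_{S,\bar\lambda}.$$
Comparing the traces of $D$ in the two bases gives
$$\#\{\rho\in\mathcal E(G,s):D\rho=\rho\}=|\operatorname{Uch}(A)|\cdot\#\{\lambda:\bar\lambda=\lambda\}.$$
By Lemma 2, the right side counts the unipotent characters of $H^F$ with eigenvalues $\pm1$.

**Step 3: condition 1 implies condition 2.** Let $u_\rho=\lambda\boxtimes\nu$ with $\omega_\lambda=\pm1$, and suppose $D\rho\ne\rho$. Since $\nu$ is a combination of the $R_S^A(1)$, we have $u_{D\rho}=\lambda'\boxtimes\nu$, where $\lambda'\neq\lambda$ has the same multiplicities as $\lambda$. By (U2), $\lambda$ lies in the principal series of $E_7$ or $E_8$. Thus $A$ is a torus or has type $\mathsf A_1$, and $\nu$ occurs in every $R_S^A(1)$.

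Let $T_0$ be a split maximal torus of $E$. By (J), $\rho$ occurs in $\Theta_S=R_{T_0S}^G(s)$ for every $S$. By transitivity, $\Theta_S$ is a combination of the $\chi_{S,\mu}$ with $\mu$ in the principal series.

Fix $S$, and choose such a $\chi=\chi_{S,\mu}$ containing $\rho$. Since $\mu$ is real, $D\chi=\chi$, so $\chi$ contains $D\rho$ with the same coefficient. By $(*)$, $\langle\chi,\chi\rangle$ is $1$ if $A$ is a torus and $2$ otherwise. So $A$ has type $\mathsf A_1$ and $\chi=\pm(\rho+D\rho)$. For the other torus $S'$ of $A$, formula $(*)$ and Lemma 1 now give
$$0=\langle\chi,\Theta_{S'}\rangle=\pm2\langle\rho,\Theta_{S'}\rangle\ne0,$$
a contradiction. Together with Step 2, this shows that conditions 1 and 2 are equivalent.

**Step 4: condition 3 implies condition 2.** If $D\rho=\hat z\rho$, then $zs$ is conjugate to $s$. In type $E_8$ this forces $z=1$, because $z$ is then a central element of the derived group.

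In the other types, $A=S$ is a torus. Since $C_{G^*}(zs)=H$, the Mackey calculation of Step 1 also applies to $\hat z\chi_{S,\lambda}=R_{L_S}^G(\widehat{zs}\,\lambda)$. It gives $\langle\hat z\chi_{S,\lambda},\chi_{S,\mu}\rangle=k\,\delta_{\lambda\mu}$, with $k$ independent of $\lambda$ and $\mu$. So multiplication by $\hat z$ is a scalar on $\mathbb R\mathcal E(G,s)$. It also permutes $\mathcal E(G,s)$, so it is the identity, and $D\rho=\rho$. The converse implication is trivial. ∎

*Completion of the proof of Theorem B.* Tori are trivial, so suppose $G$ has simple factors $K_1,\dots,K_r$ with $r\ge1$.

Assume first that $Z=Z(G)$ is connected. The multiplication map $\prod_i(K_iZ)\to G$ is surjective, and its kernel is a central torus. Inflation therefore identifies each series of $G$ with a series of the product, respecting multiplicities and $D$. The rational points of the product form a direct product of groups $(K_iZ)^{F^{d_i}}$, one for each $F$-orbit of factors, where $d_i$ is the length of the orbit. Each $K_iZ$ has connected centre.

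Choose any Jordan decompositions for these groups and take their product. Then Proposition 3 holds for $G$, factor by factor. The Digne–Michel decomposition used in [AM] is of this form, by its properties (6) and (7).

For general $G$, take a regular embedding $G\subset\tilde G$. The involution of $\tilde G$ defined by the same pinning extends $\iota$. Let $\tilde\rho$ lie above $\rho$. The group $\tilde G^F$ induces all of $\Omega$, and $\tilde G^F/G^F$ is abelian. By Clifford theory, (a′) holds exactly when $D\tilde\rho$ is a twist of $\tilde\rho$ by a linear character of $\tilde G^F/G^F$.

Every such character has the form $\hat z$. Thus condition 2 for $\tilde\rho$ implies (a′), and (a′) implies condition 3 for $\tilde\rho$. By Proposition 3, (a′) is equivalent to (c). ∎

## 5. Proof of Theorem C

In cases 1 and 2 the orbit $\Omega\rho$ is a single point, by (J). Case 3 reduces to case 1, since $Z(G)/Z(G)^\circ$ has odd order when $q$ is even.

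For case 4, assume that $q$ is odd. Since $\iota$ inverts $Z(G)$, we have $D(a\rho)=a^{-1}D\rho$ for $a\in\Omega$. If $\Omega$ has exponent at most $2$, an orbit with one $D$-fixed point is therefore fixed pointwise. It suffices to prove the following for all groups of the allowed types, with no hypothesis on the centre:

**(P)** *Every $D$-stable $\Omega$-orbit in $\operatorname{Irr}(G^F)$ contains a $D$-fixed character.*

Let $\Omega\rho$ be $D$-stable and let $\tilde\rho$ lie above $\rho$. The restriction of $\tilde\rho$ to the image of $G_{\rm sc}^F$ is multiplicity free, by Lusztig's theorem in the form [SFTV, Theorem 3.6]. Its constituents form a $D$-stable orbit for $G_{\rm sc}$, and each lies below exactly one member of $\Omega\rho$. So (P) for $G_{\rm sc}$ implies (P) for $G$. We may therefore assume that $G$ is simple and simply connected.

If $|\Omega|$ is odd, (P) holds because $D$ is an involution. For $\mathrm{Sp}_{2n}$, the map $\iota$ is conjugation by a similitude of multiplier $-1$. It takes every element to a conjugate of its inverse [MVW, Chapter 4, I.2], so $D=1$.

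There remains $G=\mathrm{SL}_n$ with $n$ even, split or unitary. Here $\sigma(g)=\iota(g)^{-1}$ is the adjoint of $g$ for the symmetric form whose Gram matrix is antidiagonal with entries $1$. We have $D\chi=\chi\circ\sigma$.

*Claim: every $g\in G^F$ is $\mathrm{GL}_n^F$-conjugate to a self-adjoint matrix.*

Let $X$ be the $F$-stable set of self-adjoint matrices over $\overline{\mathbb F}_q$ that are similar to $g$. A Jordan block is self-adjoint for an antidiagonal form, so $X$ contains an orthogonal sum of Jordan blocks. Moreover, $X$ is a single $\mathrm O_n$-orbit. Indeed, if $x$ and $hxh^{-1}$ lie in $X$, then $\sigma(h)h$ commutes with $x$. Take a square root $r$ of $\sigma(h)h$ that is a polynomial in it. Then $hr^{-1}$ is orthogonal and conjugates $x$ to $hxh^{-1}$.

If some Jordan block has odd size, the map equal to $-1$ on that block and $1$ on the others has determinant $-1$. So $X$ is a single $\mathrm{SO}_n$-orbit.

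If all blocks have even size, then
$$\Lambda(x)=\sum_{a\in\overline{\mathbb F}_q,\ i\ge1}\ \ker(x-a)^i\cap\operatorname{im}(x-a)^i$$
is a Lagrangian subspace, made up of half of each block. The two $\mathrm{SO}_n$-orbits in $X$ are distinguished by which of the two families of Lagrangians contains $\Lambda(x)$. On $X$, the map $F$ is either the standard Frobenius $F_q$, or $x\mapsto tF_q(x)^{-1}t^{-1}$ with $t=\operatorname{diag}(1,-1,\dots,1,-1)$. Both $F_q$ and the similitude $t$ fix the standard Lagrangian, and $\Lambda(x^{-1})=\Lambda(x)$. So $F$ preserves both orbits.

In either case Lang's theorem gives a rational point of $X$. It is $\mathrm{GL}_n^F$-conjugate to $g$, since centralizers in $\mathrm{GL}_n$ are connected. This proves the claim.

Now consider an $\Omega$-orbit of conjugacy classes, or of irreducible characters. Since $\sigma$ inverts $\Omega$, its number of fixed points in this orbit is either zero or the number of $\Omega^2$-orbits it contains, where $\Omega^2$ is the subgroup of squares. By the claim, zero never occurs for classes. By Brauer's permutation lemma, classes and characters have the same number of $\sigma$-fixed points and the same number of $\Omega^2$-orbits. So zero never occurs for characters either. This proves (P). ∎
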